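\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\mm}{\mathcal M}
\newcommand{\nb}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kk}{\mathbb K}
\newcommand{\kp}{\mathbb{KP}}
\newcommand{\rr}{\bar r}
\newcommand{\dd}{\mathcal D}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}

\begin{document}

\title{Cylindrical estimates for mean curvature flow in CROSSes by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the cylindrical estimate of Pipoli and Sinestrari for pinched hypersurfaces moving by mean curvature in complex or quaternionic projective space. The only analytic tool is the weak maximum principle for scalar functions: no integral estimates, convexity estimates or blow-up arguments are needed. The proof also shows that the pinching improves at an explicit logarithmic rate.
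\end{abstract}

\noindent{\bf MSC 2020 subject classification} 53E10, 35B50

\section{Introduction}

Let $\mm_t$ be a closed hypersurface moving by mean curvature. A cylindrical estimate says that, where the curvature is large and the smallest principal curvature is relatively close to zero, the other principal curvatures are almost equal. Our aim is to derive such an estimate in projective spaces directly from the maximum principle.

The first cylindrical estimate is due to Huisken and Sinestrari \cite{HS2} and concerns $2$-convex hypersurfaces of Euclidean space. It was carried over to quadratically pinched hypersurfaces of the sphere by Nguyen \cite{N1}, see also \cite{LN}, and to projective spaces by Pipoli and Sinestrari \cite{PS}. These papers use the method of Huisken \cite{H1}, based on $L^p$ estimates, a Sobolev inequality and Stampacchia iteration; \cite{PS} also needs the convexity estimate of \cite{HS1}. A second method, used by Haslhofer and Kleiner \cite{HK} for embedded hypersurfaces, argues by contradiction and blow-up. Nguyen \cite{N2} adapted it to quadratic pinching, by observing that a gradient estimate follows from the pinching alone. He then bounds the higher derivatives, passes to a limit flow, and applies the strong maximum principle and the classification of submanifolds with parallel second fundamental form. Vogiatzi and Nguyen \cite{VN} extended this approach to Riemannian ambient spaces, and Vogiatzi \cite{V} to $\mathbb{CP}^n$.

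Let $\kk$ be $\mathbb C$ or $\mathbb H$, and let $\kp^n(4c)$ be the projective space over $\kk$ with its symmetric metric of sectional curvature in $[c,4c]$, where $c>0$. A real hypersurface has dimension $m=2n-1$ or $m=4n-1$ respectively. We write $A$ for its second fundamental form, $\ld_1\le\dots\le\ld_m$ for its principal curvatures and $H$ for their sum. We prove the main theorem of \cite{PS} in the following form.

\begin{Theorem}\label{main}
Suppose that $n\ge4$ and that the closed real hypersurface $\mm_0$ of $\kp^n(4c)$ satisfies
\begin{equation}\label{pinch}
H>0,\qquad |A|^2<\frac{1}{m-2}H^2+4c.
\end{equation}
Then its mean curvature flow $\mm_t$ becomes singular at a finite time $T$, and \eqref{pinch} remains true on $[0,T)$. Furthermore, for each $\eta>0$, at all points and times we have
\begin{equation}\label{cyl}
|\ld_1|\le\eta H\quad\Longrightarrow\quad(\ld_i-\ld_j)^2\le3\eta H^2+C_\eta\quad\text{for all } i,j\ge2,
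\end{equation}
where $C_\eta=Ce^{C/\eta}$ and $C$ depends only on $\mm_0$.
\end{Theorem}

The explicit form of $C_\eta$ is not in \cite{PS}. It comes from the bound
$$
\frac{|A|^2}{H^2}-\frac1{m-1}\le\frac{C}{1+\log(H/H_0)},\qquad H_0=\min_{\mm_0}H,
$$
of Theorem \ref{logth}, which resembles the Hamilton--Ivey estimate for the Ricci flow. On the way we also recover the second theorem of \cite{PS}.

\begin{Theorem}\label{gradient}
For a flow as in Theorem \ref{main}, we have $|\nb A|\le CH^2$ on $[0,T)$, with $C$ depending only on $\mm_0$.
\end{Theorem}

The idea of the proof is as follows. The good term in the evolution of $|A|^2/H^2$ is a multiple of $-|\nb A|^2$, which may vanish at a maximum point. This is why integral estimates or the strong maximum principle are normally required. We add a small multiple of $|\nb A|^2/H^4$ to the function, and so gain a multiple of $-|\nb^2A|^2$. This term cannot vanish at a point of large curvature which is far from cylindrical, because the antisymmetric part of $\nb^2A$ is an algebraic expression in the curvature. The sum $u=|A|^2/H^2-\frac1{m-1}+\delta|\nb A|^2/H^4$ therefore has a reaction term $-\theta H^2u^2$ with $\theta>0$, and it can be compared with a multiple of $1/\log H$.

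Several ingredients come from earlier work. The preservation of pinching is the computation of \cite{PS}, which goes back to \cite{H3}; we repeat it with a slightly different constant. Proving the gradient estimate first is the idea of \cite{N2}, although we use a linear comparison in place of the quotient considered there and in \cite{HS2}. Sums of a gradient term and a pinching term appear in \cite{Ha,H1}, where they serve to bound the gradient once the pinching is known to improve. The commutator of second derivatives of $A$ underlies the Poincar\'e-type inequalities of \cite{BH,L}. What appears to be new is the pointwise use of this commutator in the evolution of $u$, which replaces both the iteration and the blow-up analysis. We quote only the curvature of $\kp^n$ and the basic existence theory and evolution equations of the flow.

\section{Preliminaries}

After rescaling we may assume that $c=1$. The space $\kp^n(4)$ has parallel curvature tensor $\bar R$ and sectional curvatures $1\le\bar K\le4$. It is Einstein, with constant $\rr=m+3$ if $\kk=\mathbb C$ and $\rr=m+9$ if $\kk=\mathbb H$, see \cite[Chapter 3]{B}. Since $n\ge4$, we have $m\ge7$ in the first case and $m\ge15$ in the second. Hence
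\begin{equation}\label{dim}
\rr\le2(m-2),\qquad \frac{m+2}{3}\le\frac35(m-2).
\end{equation}

We denote by $\nu$ the unit normal, by $g_{ij}$ and $h_{ij}$ the components of the metric and of $A$, and by $\bar K_{ij}$ the ambient sectional curvature of the plane spanned by the principal directions $e_i,e_j$. The letter $C$ stands for positive constants which depend only on $\mm_0$ and may change from line to line. They never depend on time or on the parameters $N$ and $\eta$ below.

The first lemma is a special case of \cite[Lemma 2.2]{H2}.

\begin{Lemma}\label{kato}
We have $|\nb H|^2\le\frac35(m-2)|\nb A|^2$.
\end{Lemma}
\proof The ambient space is Einstein, so the traced Codazzi equation shows that all three traces of $\nb A$ equal $\nb H$. Thus the tensor $P_{ijk}=g_{jk}\nb_iH+g_{ik}\nb_jH+g_{ij}\nb_kH$ satisfies $\la\nb A,P\ra=3|\nb H|^2$ and $|P|^2=3(m+2)|\nb H|^2$. Now use the Cauchy--Schwarz inequality and \eqref{dim}. \cvd

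The flow $\partial_tF=-H\nu$ has a smooth solution on a maximal interval $[0,T)$, and $|A|$ is unbounded if $T<\infty$, see \cite{H2}. We set $L=\partial_t-\Delta$.

\begin{Lemma}\label{evol}
Let $S=\sum_{i<j}\bar K_{ij}(\ld_i-\ld_j)^2$, so that $S\ge m|A|^2-H^2\ge0$. Then
\begin{align}
LH&=H(|A|^2+\rr),\label{LH}\\
L|A|^2&=-2|\nb A|^2+2|A|^2(|A|^2+\rr)-4S,\label{LA}\\
L|\nb A|^2&\le-2|\nb^2A|^2+C(|A|^2+1)(|\nb A|^2+|\nb A|).\label{LDA}
\end{align}
\end{Lemma}
\proof The first two equations are those of \cite[\S3]{H2}, written in a principal frame and with $\bar\nb\bar R=0$. The same reference gives $\partial_tg=-2HA$ and $LA=A*A*A+\bar R*A$. Here $*$ denotes a linear combination of contractions, and $\bar R$ is evaluated on tangent vectors and on $\nu$. These components of $\bar R$ are bounded, and their derivatives along $\mm_t$ have the form $\bar R*A$. The Christoffel symbols evolve by $A*\nb A$, and the intrinsic curvature has the form $A*A+\bar R$. Commuting $\nb$ with $L$, we obtain
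$$
L\nb A=A*A*\nb A+\bar R*\nb A+\bar R*A*A,
$$
and \eqref{LDA} follows. \cvd

By \eqref{LH} and the maximum principle, $H$ stays positive and $LH\ge H^3/m$. Therefore
\begin{equation}\label{H0}
H\ge H_0:=\min_{\mm_0}H>0,\qquad T\le\frac{m}{2H_0^2}<\infty.
\end{equation}
Lemmas \ref{kato} and \ref{evol} also give, for every constant $a\le\frac1{m-2}$,
\begin{equation}\label{LQ}
L(|A|^2-aH^2)\le-\frac45|\nb A|^2+2(|A|^2-aH^2)(|A|^2+\rr)-4S.
\end{equation}

In what follows we use the maximum principle in one form only. If a function $\varphi$ is negative on $\mm_0$ but does not stay negative, then it has a \emph{first zero}, that is, a zero at the earliest possible time. If $\varphi$ is smooth near that point, then $\nb\varphi=0$ and $L\varphi\ge0$ there.

\section{Pinching and gradient estimates}

Since $\mm_0$ is compact, we can fix $\ep\in(0,1)$ so small that on $\mm_0$
\begin{equation}\label{pinchep}
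|A|^2<aH^2+b,\qquad\text{where}\quad a=\frac1{m-2+\ep},\quad b=4-2\ep.
\end{equation}

\begin{Proposition}\label{preserved}
Inequality \eqref{pinchep} holds on $\mm_t$ for all $t\in[0,T)$.
\end{Proposition}
\proof At a first zero of $Q=|A|^2-aH^2-b$ we have $H^2=(m-2+\ep)(|A|^2-b)$, and so
$$
S\ge m|A|^2-H^2=\frac b2|A|^2+(m-2+\ep)b.
$$
Then \eqref{LQ} and \eqref{dim} yield the contradiction
$$
0\le LQ\le2b(|A|^2+\rr)-4S\le2b\big(\rr-2(m-2+\ep)\big)<0.
$$
\cvd

Setting $\gamma=\frac1{m-2}-a>0$, we deduce from Proposition \ref{preserved} and \eqref{H0} that
\begin{equation}\label{G}
G:=\frac{H^2}{m-2}+4-|A|^2\ge\gamma H^2,\qquad |A|^2+1\le CH^2.
\end{equation}

\noindent\emph{Proof of Theorem \ref{gradient}.} Let $w=|\nb A|$. Where $w>0$, this function is smooth, with $|\nb w|\le|\nb^2A|$ and $2wLw=L(w^2)+2|\nb w|^2$. At such points \eqref{LDA} and \eqref{G} give
$$
Lw\le CH^2(w+1).
$$
On the other hand, by \eqref{LQ} and \eqref{G},
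$$
LG\ge\frac45w^2+2(G-4)(|A|^2+\rr)\ge\frac45w^2-CH^2.
$$
Take $N\ge1$ so large that $w<NG$ on $\mm_0$. At a first zero of $w-NG$ we have $w\ge N\gamma H^2>0$. Hence $H^2\le NH^2\le Cw$ and $1\le Cw$ there, and
$$
0\le L(w-NG)\le CH^2(w+1)+CNH^2-\frac45Nw^2\le\Big(C-\frac45N\Big)w^2.
$$
This is impossible if $N$ is large. For such an $N$ we have $w<NG\le CH^2$ at all times. \cvd

\section{Cylindrical estimates}

We introduce the functions
$$
f=\frac{|A|^2}{H^2},\qquad v=\frac{|\nb A|^2}{H^4},\qquad s=1+\log\frac H{H_0}.
$$
From \eqref{H0}, Theorem \ref{gradient} and Lemma \ref{kato} we know that
\begin{equation}\label{bounds}
1\le s\le\frac H{H_0},\qquad v\le C,\qquad|\nb s|^2\le\frac35(m-2)H^2v\le CH^2.
\end{equation}
Theorem \ref{main} will be a consequence of the next result.

\begin{Theorem}\label{logth}
For a flow as in Theorem \ref{main}, we have $f-\frac1{m-1}\le C/s$ on $[0,T)$.
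\end{Theorem}

We first show that the left-hand side is controlled pointwise by $\nb^2A$.

\begin{Lemma}\label{hessian}
Let $E=H^{-3}|\nb^2A|+H^{-2}$. Then $f-\frac1{m-1}\le CE$.
\end{Lemma}
\proof In a principal frame, the Ricci identity and the Gauss equation give, for $i\ne j$ and with no summation,
$$
|\nb_i\nb_jh_{ij}-\nb_j\nb_ih_{ij}|=|\ld_i\ld_j+\bar K_{ij}|\,|\ld_i-\ld_j|.
$$
Hence $|\ld_i\ld_j(\ld_i-\ld_j)|\le2|\nb^2A|+8|A|$. Put $\mu_i=\ld_i/H$ and $\mu=\mu_m\ge1/m$. Taking $j=m$ and using \eqref{G}, we get
\begin{equation}\label{mu}
|\mu_i(\mu-\mu_i)|\le CE\qquad\text{for all } i.
\end{equation}
Since $\sum\mu_i=1$ and $\sum\mu_i^2=f$, summing over $i$ gives $|\mu-f|\le CE$.

Let $k\ge1$ be the number of indices with $\mu_i\ge\mu/2$. For these indices \eqref{mu} gives $|\mu-\mu_i|\le CE$. For the others $\mu-\mu_i>\mu/2$, and \eqref{mu} gives $|\mu_i|\le CE$. Summing again, we find $|1-k\mu|\le CE$, and therefore
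$$
\Big|f-\frac1k\Big|\le CE.
$$
If $k\ge m-1$, the lemma follows. If $k\le m-2$, then by \eqref{G}
$$
\gamma\le\frac1{m-2}-f+\frac4{H^2}\le\frac1k-f+4E\le CE.
$$
In this case $E$ is bounded from below, and the lemma follows because $f\le C$. \cvd

Next we compute the evolution of $f$, $v$ and $1/s$ with respect to the operator $\dd=L-4\la\nb s,\nb\,\cdot\,\ra$.

\begin{Lemma}\label{three}
We have
$$
\dd f\le-\frac45H^2v+C,\qquad
\dd v\le-\frac{|\nb^2A|^2}{H^4}+CH^2v+C,\qquad
\dd\frac1s\ge-\frac{CH^2}{s^2}.
$$
\end{Lemma}
\proof For a function of the form $q=X/H^p$, equation \eqref{LH} gives
\begin{equation}\label{quot}
Lq=\frac{LX}{H^p}-pq(|A|^2+\rr)+p(p-1)q|\nb s|^2+2p\la\nb s,\nb q\ra.
\end{equation}
We first take $X=|A|^2$ and $p=2$. Using \eqref{LA}, the inequality $f\le\frac1{m-2}+4H^{-2}$ and \eqref{bounds}, we obtain
$$
\dd f\le-2H^2v+2f|\nb s|^2\le-2H^2v+\frac65H^2v+C.
$$
We now take $X=|\nb A|^2$ and $p=4$. By \eqref{LDA}, \eqref{G} and \eqref{bounds},
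$$
\dd v\le-2\frac{|\nb^2A|^2}{H^4}+CH^2v+C+4\la\nb s,\nb v\ra.
$$
The second assertion follows, because $\nb v=H^{-4}\nb|\nb A|^2-4v\nb s$ and so
$$
4\la\nb s,\nb v\ra\le8\sqrt v\,|\nb s|\frac{|\nb^2A|}{H^2}-16v|\nb s|^2\le\frac{|\nb^2A|^2}{H^4}.
$$
Finally, \eqref{LH} gives $\dd s=|A|^2+\rr-3|\nb s|^2$. Since $s\ge1$, we conclude that
$$
\dd\frac1s=-\frac{|A|^2+\rr}{s^2}+\Big(3-\frac2s\Big)\frac{|\nb s|^2}{s^2}\ge-\frac{CH^2}{s^2}.
$$
\cvd

\noindent\emph{Proof of Theorem \ref{logth}.} By Lemma \ref{three} we can fix $\delta\in(0,1)$, depending only on $\mm_0$, such that the function
$$
u=f-\frac1{m-1}+\delta v
$$
satisfies
$$
\dd u\le-H^2\Big(\delta\frac{|\nb^2A|^2}{H^6}+\frac25v\Big)+C.
$$
At a point where $u>0$, Lemma \ref{hessian} and the bounds $v\le C$, $H\ge H_0$ imply
$$
u^2\le C(E+v)^2\le C\Big(\frac{|\nb^2A|^2}{H^6}+v+\frac1{H^2}\Big).
$$
Thus there is $\theta>0$, depending only on $\mm_0$, such that
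\begin{equation}\label{key}
\dd u\le-\theta H^2u^2+C\qquad\text{wherever } u>0.
\end{equation}
Take $N>0$ so large that $u<N/s$ on $\mm_0$. At a first zero of $u-N/s$ we apply \eqref{key}, Lemma \ref{three} and the inequality $1\le CH^2/s^2$ from \eqref{bounds}. We find
$$
0\le\dd\Big(u-\frac Ns\Big)\le\big(-\theta N^2+CN+C\big)\frac{H^2}{s^2},
$$
which is impossible if $N$ is large. For such an $N$ we have $f-\frac1{m-1}\le u<N/s$ at all times. \cvd

\noindent\emph{Proof of Theorem \ref{main}.} The finiteness of $T$ and the preservation of \eqref{pinch} are contained in \eqref{H0} and Proposition \ref{preserved}. As in \cite{HS2,PS}, we pass to the principal curvatures by means of an algebraic identity. Together with Theorem \ref{logth}, it gives
\begin{equation}\label{final}
\sum_{2\le i<j}(\ld_i-\ld_j)^2+m\ld_1^2-2H\ld_1=(m-1)|A|^2-H^2\le\frac{C_1H^2}{s},
\end{equation}
where $C_1$ depends only on $\mm_0$. If $|\ld_1|\le\eta H$, it follows that
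$$
(\ld_i-\ld_j)^2\le2\eta H^2+\frac{C_1H^2}s\qquad\text{for all } i,j\ge2.
$$
Where $s\ge C_1/\eta$, the last term is at most $\eta H^2$. Elsewhere $H\le H_0e^{C_1/\eta}$, and the last term is at most $C_1H_0^2e^{2C_1/\eta}$. This proves \eqref{cyl}. \cvd

Inequality \eqref{final} also gives $\ld_1\ge-C_1H/(2s)$. For these flows, the convexity estimate used in \cite{PS} is therefore a by-product of the argument.

\end{document}
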